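# The Complexity of Distribution-based Bisimulation and Its Metric in Probabilistic Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Song and Zhang introduced a bisimulation metric between distributions over the states of a probabilistic automaton. They showed that comparing it with a threshold is undecidable without discounting and NP-hard with discounting. In this paper, we prove that the discounted problem is 2EXPTIME-complete, and EXPTIME-complete for every fixed discounting factor. For a fixed factor, approximating the distance is PSPACE-complete. We also settle the threshold zero, that is, distribution-based bisimilarity. It is decidable in time $N^{O(\log N)}$ on inputs of size $N$, and not in time $N^{o(\log N)}$ unless the Exponential Time Hypothesis fails.

## 1. Introduction

Rabin's probabilistic automata [1] read a word and transform a distribution over states as they do so. Segala's automata [2] add nondeterminism: a state may offer several transitions with the same action. Feng, Song and Zhang [3], extending [4], defined a bisimilarity $\sim$ between distributions of Segala's automata which specialises to language equivalence on Rabin's. They also defined approximate bisimilarities $\sim_\varepsilon$ and a distance $D$, both depending on a discounting factor $\gamma\in(0,1]$.

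Their complexity results leave a wide gap. For $\gamma=1$, the relation $\sim_\varepsilon$ is undecidable [3, Proposition 8.1]. For $\gamma<1$, they proved NP-hardness [3, Theorem 8.2] and outlined a decision procedure without a time bound. For $\sim$ they referred to the exponential algorithm of Hermanns, Krčál and Křetínský [5], who asked for the precise complexity of their own version of the relation. Fijalkow, Kiefer and Shirmohammadi [6] later obtained a coNP bound for a closely related relation on labelled Markov decision processes. We know of no later improvement.

The main contribution of this paper is to close these gaps.

| Problem | Earlier bounds | This paper |
|---|---|---|
| $\mu\sim_\varepsilon\nu$, given $\varepsilon,\gamma\in(0,1)$ | NP-hard, decidable | 2EXPTIME-complete (Theorem 6.2) |
| The same, for any fixed $\gamma<1$ | NP-hard, decidable | EXPTIME-complete (Theorem 6.1) |
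| Approximating $D$, for any fixed $\gamma<1$ | none stated | PSPACE-complete (Proposition 6.3) |
| $\mu\sim\nu$ | exponential time; coNP for a variant | time $N^{O(\log N)}$, optimal under ETH (Theorems 7.1, 7.2) |

In particular, the problem shown NP-hard in [3] provably has no exponential-time algorithm. Bisimilarity, on the other hand, is not coNP-hard unless all of NP can be solved in quasi-polynomial time.

Another contribution is a dual characterization of $D$ as a seminorm of $\mu-\nu$, on which our algorithms rest.

*Organization of the paper.* Section 2 discusses related works, and Sections 3 and 4 fix the definitions. Section 5 gives the dual characterization. Section 6 treats approximate bisimilarity and Section 7 treats bisimilarity. Section 8 concludes.

## 2. Related Works

For Rabin's automata, $\sim$ is decidable in polynomial time by linear algebra [7, 8]. The algorithms of [5, 6] extend this approach to nondeterminism, and the outer loop of our algorithm for $\sim$ follows them. What we add is a quasi-polynomial test for whether a subspace is closed under transitions. Convexity of distribution bisimilarity is studied algebraically in [9]. State-based distances are much easier than $D$: they are computable in polynomial time for Markov chains [10], and the threshold problem for the game metric on Markov decision processes is in NP $\cap$ coNP [11].

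Balaji et al. [12] proved value iteration EXPTIME-complete by storing a computation in numbers with exponentially many bits. We use such numbers too. Their problem compares two outputs of an iteration, whereas we must express the computation by convex constraints alone.

We borrow several other ideas:

- the stack encoding of Siegelmann and Sontag [13];
- Savitch's halving argument [14];
- defender's forcing, as named by Jančar and Srba [15];
- branching on frequent literals, as in Fredman and Khachiyan [16];
- the encoding of gates by linear inequalities [17];
- the formula for Hausdorff distance in terms of support functions [18].

## 3. Preliminaries

*Distributions.* For a finite set $S$, let $\mathit{Dist}(S)$ be the set of distributions over $S$, and let $\delta_s$ be the Dirac distribution at $s$. We write $\mu\cdot v=\sum_s\mu(s)v(s)$. The total variation distance is $\mathrm{TV}(\mu,\nu)=\frac12\|\mu-\nu\|_1$. For a vector $y$, its positive part $y^+$ is taken coordinatewise.

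*Complexity.* Numbers are rational and written in binary unless stated otherwise, and $N$ is the input size. The class $\beta_2\mathrm P$ consists of the languages accepted in polynomial time with $O(\log^2N)$ nondeterministic bits [19]. The Exponential Time Hypothesis (ETH) [20] implies that 3-SAT with $r$ variables cannot be solved in time $2^{o(r)}$.

*Circuits.* Circuits consist of NAND gates. A gate with inputs $u,u'$ and output $w$ is described by

$$x_w\ge1-x_u,\qquad x_w\ge1-x_{u'},\qquad x_w\le2-x_u-x_{u'},\qquad 0\le x_w\le1.\tag{1}$$

If $x_u,x_{u'}$ are bits, then (1) forces $x_w$ to be their NAND. If they are within $e$ of two bits and (1) is violated by at most $e'$, then $x_w$ is within $2e+e'$ of the NAND of these bits.

## 4. Probabilistic Automata and Bisimulations

A *probabilistic automaton* consists of finite sets $S$ of states and $Act$ of actions, a finite set of transitions $s\xrightarrow{a}\pi$ with $\pi\in\mathit{Dist}(S)$, and a labelling $L:S\to2^{AP}$. We assume that every action is enabled in every state. In [3] the general case is defined by adding a dead state, which takes polynomial time.

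We write $\mu\xrightarrow a\mu'$ if $\mu'=\sum_s\mu(s)\pi_s$, where each $\pi_s$ is a convex combination of targets of $a$-transitions of $s$. Let $\mathrm{Post}_a(\mu)$ be the set of these $\mu'$. A *selection* $\sigma$ for $a$ picks one $a$-transition in each state and so defines a stochastic matrix $M_\sigma$. The set $\mathrm{Post}_a(\mu)$ is the convex hull of the distributions $\mu M_\sigma$. Put

$$d_{AP}(\mu,\nu)=\tfrac12\sum_{A\subseteq AP}\big|\mu(L^{-1}(A))-\nu(L^{-1}(A))\big|.$$

**Definition 4.1** ([3]). The relations $\sim_\varepsilon$, for $\varepsilon\ge0$, form the largest family of symmetric relations on $\mathit{Dist}(S)$ such that $\mu\sim_\varepsilon\nu$ implies:

1. $d_{AP}(\mu,\nu)\le\varepsilon$;
2. for each $\mu\xrightarrow a\mu'$ there is $\nu\xrightarrow a\nu'$ with $\mu'\sim_{\varepsilon/\gamma}\nu'$.

Bisimilarity $\sim$ is $\sim_0$, and $D(\mu,\nu)=\inf\{\varepsilon\mid\mu\sim_\varepsilon\nu\}$.

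For a bounded symmetric function $d$, let $\Delta(d)(\mu,\nu)$ be the maximum of $d_{AP}(\mu,\nu)$ and, over all actions $a$, the numbers

$$\gamma\sup_{\mu\xrightarrow a\mu'}\ \inf_{\nu\xrightarrow a\nu'}d(\mu',\nu'),\qquad \gamma\sup_{\nu\xrightarrow a\nu'}\ \inf_{\mu\xrightarrow a\mu'}d(\mu',\nu').$$

Let $D_0=0$ and $D_{k+1}=\Delta(D_k)$.

**Theorem 4.1** ([3, Lemma 6.1, Theorems 6.1 and 6.4]). *We have $D=\sup_kD_k=\Delta(D)$. Moreover, $\mu\sim_\varepsilon\nu$ if and only if $D(\mu,\nu)\le\varepsilon$.*

## 5. A Dual Characterization

Let $U$ be the set of functions $S\to[-\frac12,\frac12]$ which are constant on equally labelled states. For $v\in\mathbb R^S$, let $(B_av)(s)=\max\{\pi\cdot v\mid s\xrightarrow a\pi\}$. Define

$$V_0=\{0\},\qquad V_{k+1}=\mathrm{conv}\Big(U\cup\bigcup_a\gamma B_a(V_k)\cup\bigcup_a-\gamma B_a(V_k)\Big).$$

These are increasing, compact, convex, symmetric subsets of $[-\frac12,\frac12]^S$.

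**Theorem 5.1.** *For all $k$, $D_k(\mu,\nu)=\max_{v\in V_k}(\mu-\nu)\cdot v$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Note that $d_{AP}(\mu,\nu)=\max_{v\in U}(\mu-\nu)\cdot v$, and that $\max\{\mu'\cdot v\mid\mu\xrightarrow a\mu'\}=\mu\cdot B_av$. By the minimax theorem,

$$\max_{\mu'}\min_{\nu'}\max_{v\in V_k}(\mu'-\nu')\cdot v=\max_{v\in V_k}\max_{\mu'}\min_{\nu'}(\mu'-\nu')\cdot v=\max_{v\in V_k}(\mu-\nu)\cdot B_av,$$

where $\mu'\in\mathrm{Post}_a(\mu)$ and $\nu'\in\mathrm{Post}_a(\nu)$. Exchanging $\mu$ and $\nu$ gives the vectors $-B_av$. Taking a convex hull does not change the maximum of a linear function. ∎

Let $W$ be the least subspace of $\mathbb R^S$ which contains $U$ and is closed under every $B_a$.

**Corollary 5.1.**

1. *$D_k$ is jointly convex, and $D_k\le D\le\mathrm{TV}$. In $\Delta(D_k)$, the suprema may be restricted to successors given by selections.*
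2. *$D\le\max\{D_k,\gamma^k\}$.*
3. *$\mu\sim\nu$ if and only if $\mu-\nu$ is orthogonal to $W$.*

*Proof.* The first sentence of item 1 is immediate. It makes $\mu'\mapsto\min_{\nu'}D_k(\mu',\nu')$ convex, so this function is maximised at a vertex of $\mathrm{Post}_a(\mu)$.

Item 2 follows by induction from $D\le1$ and $\Delta(\max\{d,c\})\le\max\{\Delta(d),\gamma c\}$ for constants $c$.

For item 3, the set of positive multiples of vectors in $\bigcup_kV_k$ is a subspace containing $U$. It is closed under each $B_a$ by positive homogeneity, and it lies in $W$ by induction on $k$. Hence it equals $W$. ∎

## 6. Complexity of Approximate Bisimulation

### 6.1. Upper Bounds

**Proposition 6.1.** *For $\varepsilon,\gamma\in(0,1)$, deciding $\mu\sim_\varepsilon\nu$ is in 2EXPTIME. For fixed $\gamma$ it is in EXPTIME.*

*Proof.* Choose $k$ with $\gamma^k\le\varepsilon$, which holds once $k\ge\ln(1/\varepsilon)/(1-\gamma)$. We can take $k=2^{O(N)}$ in general and $k=O(N)$ for fixed $\gamma$. By Corollary 5.1, $D\le\varepsilon$ if and only if $D_k\le\varepsilon$.

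Consider a tree with levels $0,\dots,k-1$, in which each inner node has one child for every choice of a side, an action $a$ and a selection $\sigma$ for $a$. Give each node $u$ two variable distributions $\mu_u,\nu_u$, equal to $\mu,\nu$ at the root. For a child $u'$ on the left side, require $\mu_{u'}=\mu_uM_\sigma$ and $\nu_u\xrightarrow a\nu_{u'}$. The latter condition is linear: it asks for numbers $\phi(s,\pi)\ge0$, one for each $a$-transition, with

$$\sum_\pi\phi(s,\pi)=\nu_u(s),\qquad\nu_{u'}=\sum_{s,\pi}\phi(s,\pi)\,\pi.$$

Treat the right side symmetrically. Minimise $e$ subject to $\gamma^jd_{AP}(\mu_u,\nu_u)\le e$ for every node $u$ on every level $j$.

By Corollary 5.1(1) and induction on $k$, the optimum is $D_k(\mu,\nu)$. With auxiliary variables for the absolute values, this is a linear program of size $2^{O(Nk)}$. ∎

The same argument shows that $D(\mu,\nu)$ is rational for $\gamma<1$: if it is positive, it equals $D_k(\mu,\nu)$ for large $k$.

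### 6.2. Linear Games

The lower bounds pass through the following game.

**Definition 6.1.** A *linear game* has $d$ real registers, an initial vector $x_0\in[0,1]^d$, a horizon $T\ge1$ and a finite set of moves. Each move $a$ has a finite set $G_a$ of affine functions $g(x,x')$, read as constraints $g\le0$, which include $0\le x'_i\le1$. In round $t=1,\dots,T$, Spoiler picks a move $a$ and Duplicator picks $x_t$. She wins if in every round $g(x_{t-1},x_t)\le0$ for all $g\in G_a$.

We can always add a *clock*, of size polynomial in $\log T$. Its registers hold the round number in binary and the wires of a circuit which increments this number and compares it with $1$ and $T$. By (1), their values are forced. In particular, we obtain a register $b$ with $b_t=0$ for $t<T$ and $b_T=1$. If $e$ is a clock bit and $\Lambda$ bounds $|g|$ on the cube, then $g\le\Lambda(1-e)$ imposes $g\le0$ exactly when $e=1$. Thus a constraint can be confined to the first round, to the later rounds, or to the last round.

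We first turn a computation into a piecewise linear recurrence, following [13].

**Lemma 6.1.** *Fix a deterministic machine with two binary stacks whose halting configurations repeat forever. There are a rational $m\times m$ matrix $A$, rational vectors $c,e$, and a polynomial-time map from inputs to vectors $y_0$ with the following properties. The sequence $y_{t+1}=(Ay_t+c)^+$ stays in $[0,1]^m$, and $e\cdot y_{4j}=1$ if and only if the machine is in its accepting state after $j$ steps.*

*Proof.* Encode a stack $b_1b_2\cdots$ by $x=\sum_i(2b_i+1)4^{-i}$, and the control state by a unit vector. Let $\mathrm{sat}(u)=\min\{1,u^+\}$. One step is computed by four layers, each applying $\mathrm{sat}$ to affine functions of the preceding layer and copying what is still needed.

1. Compute the top bit $\mathrm{sat}(4x-2)$ and the non-emptiness bit $\mathrm{sat}(4x)$ of each stack.
2. For each rule, compute the bit $\iota$ saying whether it applies. This is a conjunction of literals.
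3. For each rule and stack, compute $\mathrm{sat}(\phi(x)+3(\iota-1))$. Here $\phi(x)$ is $x$, $(x+2b+1)/4$ or $4x-2b-1$, according as the rule keeps the stack, pushes $b$ or pops $b$. The result is $0$ if $\iota=0$.
4. Sum over the rules to obtain the new state and stacks.

Let layer 1 read layer 4, and update all layers simultaneously. This gives a recurrence $x_{t+1}=\mathrm{sat}(A'x_t+c')$. If layer 4 holds the initial configuration at time $0$, it holds the $j$-th configuration at time $4j$.

Finally, $\mathrm{sat}(u)=u^+-(u-1)^+$. Store both positive parts, divided by a constant that bounds them, starting from the pair $(x_0,0)$ divided by that constant. ∎

The graph of this recurrence is not convex. We enforce it by convex constraints by carrying along a dual solution and a running duality gap.

**Lemma 6.2.** *From $A,c,e,y_0$ one can compute in polynomial time linear inequalities defining $I,Z\subseteq\Omega$ and $R\subseteq\Omega^2$, where $\Omega=[0,1]^{2m}\times[-1,1]$, such that the following holds for all $n\ge1$. There is an $R$-path of exactly $n$ steps from $I$ to $Z$ if and only if $e\cdot y_n=1$.*

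*Proof.* Write points as $w=(z,p,g)$ with $z,p\in[0,1]^m$. Fix $K\ge\max\{4\sum_{i,j}|A_{ij}|,\ 1+m+\|c\|_1\}$. Let $(w,w')\in R$ if

$$s:=z'-Az-c\ge0,\qquad q:=\tfrac12\mathbf 1+A^{\mathsf T}p'/K-p\ge0,\qquad Kg=g'+\tfrac12\mathbf 1\cdot z'-c\cdot p.$$

Every coordinate of $p+q$ then lies in $[\frac14,\frac34]$. Define $I$ by $z=y_0$ and $Kg=p\cdot Ay_0$. Define $Z$ by $p=0$, $g=0$ and $e\cdot z=1$.

Put $\Gamma(w)=Kg-p\cdot Az$, which vanishes on $I$ and on $Z$. Expanding the definitions gives, for $(w,w')\in R$,

$$\Gamma(w)-\Gamma(w')/K=p\cdot s+q\cdot z'\ge0.\tag{2}$$

Along a path from $I$ to $Z$, multiply the $t$-th instance of (2) by $K^{-t}$ and add. The left sides telescope to $0$, so $p\cdot s=q\cdot z'=0$ at every step. As $p_i+q_i>0$, we have $s_i=0$ or $z'_i=0$ for each $i$. This means $z'=(Az+c)^+$. Hence $z_t=y_t$ for all $t$, and $e\cdot y_n=1$.

Conversely, suppose $e\cdot y_n=1$. Take $z_t=y_t$, $p_n=0$ and $g_n=0$, and work backwards. At each step choose $p_i$ so that $q_i=0$ if $s_i=0$, and put $p_i=0$ otherwise. Define $g$ by the equation in $R$; the choice of $K$ keeps it in $[-1,1]$. Since $s_i>0$ implies $z'_i=0$, the right side of (2) vanishes at every step. So $\Gamma(w_0)=0$, that is, $w_0\in I$. ∎

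**Proposition 6.2.** *Deciding whether Duplicator wins a linear game is EXPTIME-hard for $T$ in unary and 2EXPTIME-hard for $T$ in binary.*

*Proof.* Two stacks simulate a Turing machine with polynomial overhead. Given an input, choose $T\ge2$ such that the two-stack machine halts within $2^T/4$ steps. For a language in EXPTIME, $T$ is polynomial. For a language in 2EXPTIME, $T$ has polynomially many bits. By Lemmas 6.1 and 6.2, the input is accepted if and only if an $R$-path of $2^T$ steps leads from $I$ to $Z$.

The game has a clock and three points $w^-,w^\circ,w^+\in\Omega$, rescaled to the unit cube.

- In round 1, Duplicator must choose $w^-\in I$ and $w^+\in Z$.
- In each later round, Spoiler decides whether the new pair $(w^-,w^+)$ must equal the old $(w^-,w^\circ)$ or the old $(w^\circ,w^+)$.
- Duplicator chooses $w^\circ$ in every round. In round $T$ she must also ensure that $(w^-,w^\circ)$ and $(w^\circ,w^+)$ lie in $R$.

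If a path exists, she wins by choosing midpoints. Conversely, fix a winning strategy. By downward induction on $t$, in every position it reaches after round $t$, both pairs are joined by $R$-paths of $2^{T-t}$ steps. The case $t=1$ gives the required path. ∎

### 6.3. From Games to Automata

In a bisimulation game the tolerance grows from round to round. We first simulate a game which has the same feature. Fix $\gamma\in(0,1)$ and $\theta\in(0,\frac12]$, and put

$$\lambda=1-\theta,\qquad E_t=\theta(\gamma\lambda)^{-t},\qquad X=\Big\{x\in\mathbb R_{\ge0}^d\ \Big|\ \sum_ix_i\le d\Big\}.$$

**Definition 6.2.** A *drifting game* has a finite directed graph with start vertex $c_0$, and an initial vector $x_0\in X$. Each vertex $c$ has a finite set $F_c$ of functions $f(x,x')=\kappa+u\cdot x+u'\cdot x'$, where $F_{c_0}=\emptyset$ and

$$0\le\kappa\le\tfrac12,\qquad\|u\|_\infty,\|u'\|_\infty\le\theta/(2d).\tag{3}$$

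In round $t=1,2,\dots$, Spoiler follows an edge to a vertex $c_t$, if there is one, and Duplicator picks $x_t\in X$. She wins if in every round $f(x_{t-1},x_t)\le E_t$ for all $f\in F_{c_t}$.

**Lemma 6.3.** *From a drifting game one can construct in polynomial time an automaton with one atomic proposition, and distributions $\mu,\nu$, such that Duplicator wins if and only if $\mu\sim_\varepsilon\nu$, where $\varepsilon=\gamma\theta/2$.*

*Proof.* The states are $p_c$ for each vertex $c$, a state $q$, states $n_i,o_i$ for $i\le d$, and $\mathsf{idle},\mathsf{acc},\mathsf{rej}$. The states $n_i$ and $o_i$ will store the new and the old registers. The states $\mathsf{acc}$ and $\mathsf{rej}$ are absorbing, and only $\mathsf{acc}$ satisfies the proposition. In the distributions below, all unlisted mass is on $\mathsf{idle}$. For $x\in X$, let

$$\omega(x)=\lambda\delta_q+\frac{\lambda\theta}d\sum_ix_i\delta_{n_i}.$$

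Each vertex $c'$ is a *move* action, with the following transitions.

- The state $q$ and every $p_c$ have a transition to $\omega(x)$ for each of the $d+1$ vertices $x$ of $X$. Their convex combinations are exactly the $\omega(x)$ with $x\in X$.
- If $c\to c'$ is an edge, then $p_c$ also has a *forcing* transition to $\lambda\delta_{p_{c'}}$.
- The state $n_i$ goes to $\lambda\delta_{o_i}$, while $o_i$ and $\mathsf{idle}$ go to $\mathsf{idle}$.

Each pair $(c',f)$ with $f\in F_{c'}$ is a *test* action. Under it, a state $s\ne\mathsf{acc},\mathsf{rej}$ goes to $\mathsf{acc}$ with probability $\frac12+w(s)$ and to $\mathsf{rej}$ otherwise. Here

$$w(p_{c'})=\kappa,\qquad w(o_i)=-du_i/\theta,\qquad w(n_i)=-du'_i/\theta,$$

and $w=0$ elsewhere. These are probabilities by (3).

With $m_t=\lambda^t/2$, define

$$\mu_{t,c}=m_t\delta_{p_c},\qquad\nu_{t,x,x'}=m_t\Big(\delta_q+\frac\theta d\sum_i(x_i\delta_{o_i}+x'_i\delta_{n_i})\Big).$$

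We take $\mu=\mu_{0,c_0}$ and $\nu=\nu_{0,0,x_0}$. A pair $(\mu_{t,c},\nu_{t,x,x'})$ has $d_{AP}=0$ and the following three properties.

(a) Under a move $c'$, the successors of $\nu_{t,x,x'}$ are exactly the $\nu_{t+1,x',x''}$ with $x''\in X$. The forcing transition, if present, takes $\mu_{t,c}$ to $\mu_{t+1,c'}$.

(b) If $p_c$ and $q$ use the same $\omega(x'')$, the two successors differ only in the mass moved to the states $o_i$. Their total variation distance is at most $\theta/2\le\varepsilon\gamma^{-t-1}$.

(c) After a test $(c',f)$, both distributions are supported on $\{\mathsf{acc},\mathsf{rej}\}$, and their distance is

$$m_t\,\big|[c=c']\,\kappa+u\cdot x+u'\cdot x'\big|.$$

Now $m_tE_t=\varepsilon\gamma^{-t-1}$, $\kappa\ge0$, and $|u\cdot x+u'\cdot x'|\le\theta\le E_t$. So this distance is at most $\varepsilon\gamma^{-t-1}$ if and only if $c\ne c'$ or $f(x,x')\le E_t$.

Suppose $\mu\sim_\varepsilon\nu$. Duplicator maintains the invariant

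$$\mu_{t,c_t}\sim_{\varepsilon\gamma^{-t}}\nu_{t,x_{t-1},x_t},\qquad\text{where }x_{-1}=0.$$

When Spoiler moves, she reads $x_{t+1}$ off a successor which matches the forcing transition, using (a). By (c), she never loses.

Conversely, fix a winning strategy. We show by induction on $k$ that

$$D_k(\mu_{t,c_t},\nu_{t,x_{t-1},x_t})\le\varepsilon\gamma^{-t}$$

for all positions consistent with it. By Corollary 5.1(1), only selections need to be answered. Tests are covered by (c). A forcing transition is answered by the strategy, and the induction hypothesis applies by (a). Any other move, on either side, uses some $\omega(x'')$. It is answered by the same $\omega(x'')$ on the other side, and (b) applies. Hence $D(\mu,\nu)\le\varepsilon$. ∎

For a short horizon, the numbers $E_t$ can be written into the game.

**Theorem 6.1.** *For every fixed rational $\gamma\in(0,1)$, deciding $\mu\sim_\varepsilon\nu$ is EXPTIME-complete.*

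*Proof.* Membership is Proposition 6.1. For hardness, take a linear game with $T$ in unary. Let $\theta=(\gamma/2)^T/4$, so that $\theta\le E_t\le\frac14$ for $t\le T$. Choose $\eta>0$ so that all coefficients of all functions $\eta g$, constants included, have absolute value at most $\theta/(2d)$.

Use the graph with $c_0$ on level $0$, vertices $(a,t)$ on level $t=1,\dots,T$, and all edges from one level to the next. Put

$$F_{(a,t)}=\{E_t+\eta g\mid g\in G_a\}.$$

Then (3) holds, all numbers have polynomial length, and $E_t+\eta g\le E_t$ means $g\le0$. Apply Proposition 6.2 and Lemma 6.3. ∎

For an exponential horizon, the numbers $E_t$ are too long to write down. Instead we force Duplicator to compute them and to give up the slack they create.

**Theorem 6.2.** *Given $\varepsilon,\gamma\in(0,1)$, deciding $\mu\sim_\varepsilon\nu$ is 2EXPTIME-complete.*

*Proof.* Membership is again Proposition 6.1. Take a linear game with $T$ in binary and with clock bit $b$. Add a register $r$ with $r_0=\frac12$, and let $d$ be the total number of registers. Put

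$$\theta=\frac1{64dT},\qquad\gamma=\lambda=1-\theta,\qquad\rho=\lambda^2,\qquad\beta=\frac\theta{8d},\qquad h(r)=\theta+\beta\big(r-\tfrac12\big).$$

For $t\le T+1$ we have $E_t=\theta\rho^{-t}\le\theta/(1-2t\theta)\le\theta(1+4t\theta)$. Hence

$$E_T\le\theta+\beta/2,\qquad E_{T+1}\le\theta+\beta.\tag{4}$$

Choose $\eta>0$ so that, for each constraint $g$, the absolute values of the coefficients of $\eta g$, constant included, sum to at most $\beta/2$. The graph has a start vertex and one vertex for each move, with edges from every vertex to every move. Let $F_a$ consist of

$$f_*=2h(r)/\rho-h(r')-2\beta b\qquad\text{and}\qquad f_g=h(r')+\eta g(x,x')\quad(g\in G_a).$$

Since $\rho\ge\frac12$, all linear coefficients have absolute value at most $4\beta=\theta/(2d)$, and all constants lie in $[0,3\theta]$. So (3) holds.

Suppose Duplicator wins this drifting game. We show by induction on $t\le T$ that $h(r_t)\ge E_t$ and that she obeys the linear game up to round $t$. Initially $h(r_0)=E_0$. For $1\le t\le T$, the induction hypothesis gives $b_{t-1}=0$. So $f_*\le E_t$ yields

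$$h(r_t)\ge2h(r_{t-1})/\rho-E_t\ge2E_t-E_t=E_t.$$

Then $f_g\le E_t$ yields $g\le0$. Thus she wins the linear game.

Conversely, suppose she wins the linear game. For $t\le T$ she follows her strategy and chooses $r_t$ with $h(r_t)=E_t$. By (4), $r_t\in[\frac12,1]$. Then $f_*=E_t$ and $f_g\le E_t$.

For $t>T$ she sets $b_t=1$ and all other registers to $0$. Then $f_g\le h(0)+\beta/2=\theta\le E_t$. Moreover $b_{t-1}=1$ and $h(r_{t-1})\le E_T$, so by (4),

$$f_*\le2E_{T+1}-\theta-\tfrac32\beta\le E_{T+1}\le E_t.$$

Thus she wins the drifting game. Apply Proposition 6.2 and Lemma 6.3. ∎

### 6.4. Approximating the Distance

**Proposition 6.3.** *Fix a rational $\gamma\in(0,1)$. Computing $D(\mu,\nu)$ within a given additive error $\zeta>0$ is possible in polynomial space and is PSPACE-hard.*

*Proof.* Choose $k$ with $\gamma^k\le\zeta/2$ and an integer $J\ge2kN/\zeta$. Evaluate the recursion for $D_k$ depth first. Restrict the maxima to selections, and the minima to convex combinations whose weights are multiples of $1/J$. Rounding the weights moves a successor by at most $N/J$ in total variation. By Theorem 5.1, each $D_j$ is 1-Lipschitz in each argument, so the result is within $kN/J\le\zeta/2$ of $D_k$. Corollary 5.1(2) gives the required accuracy. The depth and all bit lengths are polynomial.

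For hardness, write a quantified Boolean formula as a complete binary NAND tree of depth $T$, whose leaf values are computed from their addresses by a circuit with $m$ wires. We use a game with $T+1$ rounds whose constraints depend on the round, as the proof of Theorem 6.1 permits. The registers hold an address, the wires, and claimed values $v,v_0,v_1$ for the current node and its children.

- Round 1 requires $v'=1$.
- In each later round, Spoiler's move $a\in\{0,1\}$ is appended to the address, and $v'=v_a$ is required.
- In rounds $1,\dots,T$, the claims must satisfy (1), with inputs $v'_0,v'_1$ and output $v'$.
- In round $T+1$, the wires must satisfy (1) on the address, and $v'$ must equal the output.

If the root is true, Duplicator wins by claiming the true values, so $D\le\varepsilon$.

Conversely, let $e=5^{-T-2}3^{-m}/T$ and suppose $D\le(1+\eta e)\varepsilon$. The invariant in Lemma 6.3, with this larger tolerance, gives a strategy ensuring $f\le(1+\eta e)E_t$. It therefore violates each constraint by at most $e$. Address bits are then accurate to within $Te$, and the claim at a leaf to within $5\cdot3^mTe$. Each level of the tree multiplies this bound by at most $5$. So the claim at the root is within $\frac15$ of its true value, and the root is true. An approximation within $\eta e\varepsilon/3$ thus decides the formula. ∎

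## 7. Complexity of Bisimilarity

### 7.1. A Quasi-Polynomial Algorithm

By Corollary 5.1(3), it suffices to compute $W$. The difficult step is to test whether a linear combination of indicator functions of cones vanishes.

Let $\mathcal H$ be a finite set of rational linear forms on $\mathbb R^m$, closed under negation. For $A\subseteq\mathcal H$, let $[A]$ be the indicator function of the set where all forms in $A$ are positive. An *instance* consists of:

- a subspace $Y$, given as an intersection of kernels of forms in $\mathcal H$;
- a region $K=\{\xi\in Y\mid[A_0](\xi)=1\}$;
- terms $(c_i,A_i)$ for $i=1,\dots,M$, with $c_i\in\mathbb Q^m$, defining $f=\sum_ic_i[A_i]$.

No form in $A_0,\dots,A_M$ may vanish identically on $Y$. A point of $Y$ is *generic* if every form in $\mathcal H$ that vanishes there vanishes on all of $Y$. The instance is *positive* if $f(\xi)\ne0$ for some generic $\xi\in K$.

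**Lemma 7.1.** *The set of positive instances is in $\beta_2\mathrm P$.*

*Proof.* Identify forms which are positive multiples of each other on $Y$, and discard terms containing both $h$ and $-h$. If no terms remain or $K$ is empty, the instance is not positive. Otherwise, call $h$ *frequent* if it belongs to more than $M/3$ of the terms. Let $K^*$ be the part of $K$ where all frequent forms are positive. Consider three kinds of check.

(a) For a frequent $h$, take the instance with region $K\cap\{h<0\}$ and the terms not containing $h$. It has fewer than $2M/3$ terms, and its function agrees with $f$ on its region.

(b) For a hyperplane $H=Y\cap\ker h$ of $Y$ which meets $K^*$, take the instance with subspace $H$ and region $K^*\cap H$. Its terms are $(c_i,A_i\setminus\{h\})$ for $h\in A_i$, and $(-c_i,A_i\setminus\{-h\})$ for $-h\in A_i$. Neither $h$ nor $-h$ is frequent, since $H$ meets $K^*$. So there are at most $2M/3$ terms. At a generic point of $K^*\cap H$, its function is the jump of $f$ across $H$, that is, the difference of the values of $f$ at nearby generic points of $K^*$ on the two sides.

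(c) If $K^*\ne\emptyset$, evaluate $f$ at one generic point of $K^*$. Such a point is found by linear programming, fixing the signs of the forms one at a time.

If an instance in (a) or (b) is positive, or the value in (c) is nonzero, then the original instance is positive.

Suppose none of this happens. By (a), $f$ vanishes at all generic points of $K\setminus K^*$. The set $K^*$ is convex and open in $Y$. So any two of its generic points are joined by a path in $K^*$ which crosses the hyperplanes finitely often, each time at a generic point of the hyperplane. By (b), $f$ does not change at these crossings. By (c), it vanishes at all generic points of $K^*$. Hence the instance is not positive.

The algorithm guesses one of the $O(|\mathcal H|)$ checks and recurses. The depth is $O(\log M)$, so it guesses $O(\log^2N)$ bits. All subspaces and regions are described by forms from $\mathcal H$, so each step takes polynomial time. ∎

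**Theorem 7.1.** *Bisimilarity is decidable in polynomial time with an oracle in $\beta_2\mathrm P$, and hence in time $N^{O(\log N)}$.*

*Proof.* We maintain a subspace $W'\subseteq W$ with basis $b_1,\dots,b_m$, starting with the indicator vectors of the label classes. For each action $a$ and each vector $z$ in a basis of $W'^\perp$, consider

$$\Phi(\xi)=z\cdot B_a\Big(\sum_i\xi_ib_i\Big)=\sum_sz(s)\max_{\ell\in\Lambda_s}\ell(\xi).$$

Here $\Lambda_s$ is the set of forms $\xi\mapsto\pi\cdot\sum_i\xi_ib_i$ with $s\xrightarrow a\pi$. Let $\mathcal H$ consist of the differences of distinct forms from the same $\Lambda_s$. Take the instance with $Y=K=\mathbb R^m$ and the terms

$$\big(z(s)\,\ell,\ \{\ell-\ell'\mid\ell'\in\Lambda_s\setminus\{\ell\}\}\big),\qquad s\in S,\ \ell\in\Lambda_s.$$

At generic points, its function $f$ is the gradient of $\Phi$. As $\Phi$ is continuous and piecewise linear with $\Phi(0)=0$, the instance is positive if and only if $\Phi\not\equiv0$.

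If no instance is positive, then $W'$ is closed under every $B_a$, so $W'=W$.

Otherwise, use the oracle to fix the signs of the forms one at a time while keeping the instance positive. This gives a nonempty open cone on which $f$ is a nonzero constant. It determines a selection $\sigma$ with $B_av=M_\sigma v$ on a nonempty open subset of $W'$. That subset spans $W'$, so $M_\sigma W'\subseteq W$. Since $f\ne0$ on the cone, $z\cdot M_\sigma b_i\ne0$ for some $i$. We add $M_\sigma b_i$ to the basis and repeat.

There are at most $|S|$ repetitions. Each basis vector is a product of at most $|S|$ selection matrices with an indicator vector, so it has polynomial length. Finally we test whether $\mu-\nu$ is orthogonal to $W$. ∎

### 7.2. A Matching Lower Bound

**Theorem 7.2.** *Non-bisimilarity is $\beta_2\mathrm P$-hard under polynomial-time many-one reductions, even with one action and one atomic proposition. Under ETH, bisimilarity cannot be decided in time $N^{o(\log N)}$.*

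*Proof.* Take a circuit with wires $1,\dots,m$ in topological order and output $m$. Let it have $k^2$ inputs, divided into $k$ blocks of $k$. We construct, in time polynomial in $m$ and $2^k$, two distributions which are non-bisimilar exactly when the circuit is satisfiable.

*Linear forms.* Consider the inequalities (1) for all gates, the bounds $0\le x_w\le1$ for all wires, and $x_m\ge1$. Homogenise them by a variable $x_0$ standing for $1$, and write them as $\phi(x)\le0$. Let $P_0$ consist of the zero form and the forms $(k+1)\phi$.

Put $\delta=1/(3^m+2)$. For $j=1,\dots,k$, let $P_j$ consist of the $2^k$ forms

$$\delta x_0-\sum_{i:\alpha_i=0}x_{(j,i)}-\sum_{i:\alpha_i=1}\big(x_0-x_{(j,i)}\big),\qquad\alpha\in\{0,1\}^k,$$

where $(j,i)$ is the $i$-th input of block $j$. Let $g_j(x)=\max_{\ell\in P_j}\ell(x)$. We claim that

$$\text{the circuit is satisfiable}\iff\min_{1\le j\le k}g_j(x)>g_0(x)\ \text{ for some }x\in\mathbb R^{m+1}.\tag{5}$$

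For a satisfying assignment, take $x_0=1$ and the true wire values. Then $g_0=0$ and $g_j\ge\delta$ for $j\ge1$.

Conversely, take $x$ as in (5), and write $g_0(x)=(k+1)e$. Thus $e\ge0$ bounds all violations. For each $j\ge1$, choose an $\alpha$ attaining $g_j(x)$. Each of the $k$ subtracted terms is at least $-e$, so $\delta x_0+ke>(k+1)e$. Hence $x_0>0$, and after scaling, $x_0=1$ and $e<\delta$.

The subtracted terms sum to less than $\delta-(k+1)e$, so each lies in $(-\delta,\delta)$. The inputs are therefore within $\delta$ of the chosen bits. By the estimate following (1), wire $w$ is within $3^w\delta$ of its true value on these bits. Since $x_m\ge1-\delta>3^m\delta$, the true output is $1$. This proves (5).

Next, with $J$ ranging over the subsets of $\{1,\dots,k\}$,

$$\sum_J(-1)^{|J|}\max_{j\in J\cup\{0\}}g_j(x)=-\Big(\min_{1\le j\le k}g_j(x)-g_0(x)\Big)^+.\tag{6}$$

Indeed, let $j^*$ attain the minimum, and pair each $J\not\ni j^*$ with $J\cup\{j^*\}$. All pairs cancel except the one with $J=\emptyset$.

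*The automaton.* It has a deterministic chain $t_{m+1}\to t_m\to\dots\to t_0\to\bot$, where $\bot$ is absorbing and only $t_0$ satisfies the proposition. Two distributions over the $t_i$ are bisimilar only if they are equal, since the mass of $t_i$ is observed after $i$ steps.

For a form $\ell=\sum_{i=0}^m\ell_ix_i$, let $\pi_\ell$ put mass $\frac1{m+2}+\eta\ell_i$ on $t_i$ for $i\le m$, and the rest on $t_{m+1}$. One rational $\eta>0$ of polynomial length makes all the required $\pi_\ell$ distributions. For each $J$, add a state $s_J$ with a transition to $\pi_\ell$ for every $\ell\in\bigcup_{j\in J\cup\{0\}}P_j$. Let $\mu$ and $\nu$ be uniform on the states $s_J$ with $|J|$ even and odd, respectively.

Then $\mu\sim\nu$ if and only if $\mathrm{Post}_a(\mu)=\mathrm{Post}_a(\nu)$. These polytopes are equal if and only if $(\mu-\nu)\cdot B_av=0$ for all $v$. With $x_i=v(t_i)-v(t_{m+1})$, we have

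$$\pi_\ell\cdot v=\frac1{m+2}\sum_{i=0}^{m+1}v(t_i)+\eta\,\ell(x).$$

So $(\mu-\nu)\cdot B_av$ is $\eta2^{1-k}$ times the left side of (6). By (5), $\mu\not\sim\nu$ if and only if the circuit is satisfiable.

A $\beta_2\mathrm P$ computation gives a circuit of polynomial size with logarithmic $k$, which proves the first assertion. A 3-CNF formula with $r$ variables gives $k=\lceil\sqrt r\,\rceil$ and $N=2^{O(\sqrt r)}$. An $N^{o(\log N)}$ algorithm would solve it in time $2^{o(r)}$. ∎

Theorems 7.1 and 7.2 show that bisimilarity is in P if and only if $\beta_2\mathrm P=\mathrm P$. With a single action that is always enabled, the three distribution-based bisimilarities compared in [3, Section 7] coincide. The lower bound therefore holds for all of them, including the one taken from [5].

## 8. Discussion and Future Work

We determined the complexity of discounted approximate bisimilarity, both for a fixed discounting factor and for one given in the input. We also gave a quasi-polynomial algorithm for bisimilarity whose exponent is optimal, up to a constant factor, under ETH. Together with the undecidability result of [3] for $\gamma=1$, this treats the zero, discounted and undiscounted cases of the threshold problem.

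Two finer questions remain open. We have not determined the complexity of approximating $D$ when $\gamma$ is part of the input. Also, our classification of bisimilarity is exact under Turing reductions, but the algorithm makes polynomially many adaptive queries, and we do not know whether non-bisimilarity itself belongs to $\beta_2\mathrm P$.
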